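# Wafer-scale invariance of Josephson junction area by differential shadow evaporation

Claude

*Autonomous unpublished manuscript*

Position-dependent mask correction has reduced the area variation of Dolan-bridge Josephson junctions (JJ) to 1.1% over 49 cm², but it removes only errors that are known before exposure. Here, we show that this limitation is common to all overlap junctions. Whatever the mask and its correction, the area $A$ has a relative sensitivity of at least $2\sqrt{\pi/A}$ to lithographic edge bias, or 2.2% per nm at 0.025 μm². We then propose a single-mask process that escapes this bound. Two Al electrodes and two thin insulating spacers are evaporated at one tilt and four azimuths, so that opposite sides of the junction are shadows of equally oriented resist walls. In the ballistic deposition model, we prove that the whole tunnel area is exactly the product of two drawn lengths. It does not depend on wafer position, tilt, source distance, resist thicknesses, film thicknesses, or the common bias and profile of the walls. We give explicit process windows for 100 mm and 300 mm wafers and derive the residual sensitivities. The results are theoretical, and no devices were fabricated.

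## INTRODUCTION

Superconducting processors and parametric amplifiers need many Josephson junctions with prescribed critical currents. In fixed-frequency transmon processors, junction scatter causes frequency collisions and limits the yield [1]. Individual tuning after fabrication has reached a 0.5% resistance spread on a 150 mm wafer, but the screening yield still depends on the as-fabricated spread [2].

This spread comes from the tunnel barrier and from the junction area. In Dolan-bridge [3] and Manhattan [4] junctions, the area depends on the local evaporation angle, the resist and metal thicknesses, and the linewidth [5–8]. These terms have been treated one at a time (Table 1). Muthusubramanian et al. modelled resist shadowing over a wafer [6], and Takahashi et al. addressed metal deposition on the resist walls [7]. Moskaleva et al. introduced shadow evaporation bias (SEBi) correction, which resizes each junction according to its position, and obtained 1.0–1.1% area variation [9]. Kakuyanagi et al. identified Al thickness fluctuations as the largest local term in their data and cancelled it by evaporating at ±30°. They attributed the remaining long-range variation to resist thickness [10]. Window junctions avoid shadowing altogether, but inherit the size errors of the etched window [11].

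**Table 1.** Approaches to junction reproducibility. $CV_A$ and $CV_{R_N}$ are the variation coefficients of area and normal resistance.

| Paper | Technique | Result | Uncancelled geometric terms |
|---|---|---|---|
| [5], 2020 | Manhattan | $CV_{R_N}$ = 3.5%, 49 cm² | Position, Al thickness, edge bias |
| [6], 2024 | Dolan | Conductance CV 0.8–3.7%, eight dies | Position, resist and Al thickness, edge bias |
| [9], 2024 | Dolan with SEBi | $CV_A$ = 1.0–1.1%, $CV_{R_N}$ = 4.0–6.0%, 49 cm² | Unpredicted changes of resist thickness, Al thickness and edge bias |
| [11], 2025 | Window junction | Window diameter spread 1.1–3.2% | Edge bias |
| [10], 2026 | Dolan at ±30° | $CV_{R_N}$ = 1.2%, 0.95 cm² | Position, resist thickness, edge bias |
| This work (theory) | Differential shadow evaporation | $CV_A=0$ in the ballistic model | None of the above |

In this paper, we cancel all these terms together and without calibration. We first prove that no overlap junction can cancel edge bias. We then construct a junction whose sides are set by the distance between two walls facing the same way. The construction draws on the familiar fact that a pitch, unlike a linewidth, is insensitive to edge bias. It also draws on edge-defined lithography [12] and on insulator-defined junctions [11]. The new element is a mask and evaporation sequence for which the cancellation is exact in both junction dimensions at every wafer site.

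## RESULTS

Let $A$ be the tunnel area and $\rho_b$ the specific resistance of the barrier. Then

$$R_N=\rho_b/A,\qquad CV_A=\sigma_A/\langle A\rangle, \tag{1}$$

where $\sigma_A$ is the standard deviation of the area. If $A$ is constant, the resistance spread is that of the barrier alone.

**Shadow evaporation model**

The substrate is the plane $z=0$. The bottom resist has thickness $h$, and the top resist occupies $h\le z\le h+H$. We use a geometric model of the type used in [6, 9, 10], with four assumptions.

1. Atoms travel in straight lines from a point source and stay where they land. A finite source is considered later.
2. A film of thickness $t$ is obtained by sweeping every exposed surface toward the source until it has risen by $t$. This includes the mask and the electrode sidewalls, and it reproduces the 30° cancellation of [10].
3. Over one junction the layers are flat and the rays are parallel, which neglects relative corrections of order $10^{-6}$. The undercut keeps the bottom resist out of the beam, and the barrier thickness is negligible.
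4. Mask walls are straight along their length and may have any vertical profile. Within one junction, walls facing the same way have the same profile and the same displacement from their drawn positions.

All thicknesses, profiles and displacements may change from site to site, systematically or at random.

**Limit of mask bias correction**

In a conventional junction, the overlap in the barrier plane is $J=E_b\cap E_t$. Here $E_b$ and $E_t$ are the sets reached by unobstructed rays through the bottom and top electrode windows. The window shapes, angles and source size are arbitrary.

Let the edge bias $\delta$ increase by $\varepsilon$, so that every wall, with any coating it carries, recedes by $\varepsilon$. A ray that was clear is now clear after any horizontal shift of length up to $\varepsilon$. Hence $J(\delta+\varepsilon)$ contains $J(\delta)+D_\varepsilon$, where $D_\varepsilon$ is the disc of radius $\varepsilon$. The planar Brunn–Minkowski inequality [13] states that $|U+V|^{1/2}\ge|U|^{1/2}+|V|^{1/2}$ for nonempty compact sets. For the overlap area it gives

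$$\sqrt{A(\delta+\varepsilon)}\ge\sqrt{A(\delta)}+\sqrt{\pi}\,\varepsilon,\qquad \frac{\partial\ln A}{\partial\delta}\ge2\sqrt{\frac{\pi}{A}}. \tag{2}$$

The same inclusion holds for etched overlap and window junctions, with $\delta$ the outward displacement of the pattern edges.

Now fix the site, the drawn correction and all other parameters, and take two independent values $\delta,\delta'$ of the bias. By (2), $|A-A'|\ge2\sqrt{\pi A_{\min}}\,|\delta-\delta'|$, where $A_{\min}$ is the smallest area that occurs. A variance is half the mean squared difference of two independent copies. The law of total variance therefore gives, over sites and wafers,

$$CV_A\ge\frac{2\sqrt{\pi A_{\min}}}{\langle A\rangle}\,\sigma_\delta, \tag{3}$$

where $\sigma_\delta^2$ is the mean conditional variance of the bias, that is, its unpredictable part.

For a narrow distribution, the coefficient is 2.2% per nm at 0.025 μm² and 1.2% per nm at 0.090 μm². Thus 0.5 nm of unpredictable bias keeps the smaller junction at 1.1% or more, even with perfect SEBi correction.

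Combining junctions does not remove the sensitivity to a common bias. The conductance of a network is nondecreasing and homogeneous of degree one in the junction areas. Its logarithmic derivative therefore obeys (2) with $A$ the largest area.

**Differential shadow evaporation**

The bound (2) arises because a wider opening always adds tunnel area. To avoid it, we let half of the junction boundary be set by an insulating spacer, for which a wider opening removes tunnel area.

The mask has four rectangular windows separated by a cross-shaped suspended bridge (Table 2). The left walls of $O_4$ and $O_2$ are offset by $a$. The lower walls of $O_4$ and $O_3$ are offset by $b$. The tilt stays fixed, the wafer is turned about its normal between steps, and both materials are evaporated from the same position. The barrier is oxidized before step 4. The leads continue from the outer ends of $O_1$ and $O_4$.

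**Table 2.** Evaporation sequence and mask. Each step deposits through all four windows. The last column gives the window whose image falls on the junction site.

| Step $j$ | Film | Source direction $\mathbf s_j$ | Window ($x$ range × $y$ range) |
|---|---|---|---|
| 1 | Bottom Al, $t_1$ | $(-1,-1)$ | $O_1=(-L,-k)\times(-L,-k)$ |
| 2 | Spacer, $t_2$ | $(+1,-1)$ | $O_2=(a,a+W)\times(-L,-\beta)$ |
| 3 | Spacer, $t_3$ | $(-1,+1)$ | $O_3=(-L,-\beta)\times(b,b+W)$ |
| 4 | Top Al, $t_4$ | $(+1,+1)$ | $O_4=(0,L)\times(0,L)$ |

In the wafer frame, the source of step $j$ is at height $Z$ and horizontal position $c\,\mathbf s_j$. At the site $\mathbf r=(X,Y)$, the direction to the source is $(\mathbf m_j,1)$, with slope

$$\mathbf m_j=p\,\mathbf s_j+\mathbf u,\qquad p=c/Z,\qquad \mathbf u=-\mathbf r/Z. \tag{4}$$

This expression is exact in $\mathbf r$, and $\mathbf u$ is the same in all four steps. We remove $\mathbf u$ by the shear $(x,y)\to(x,y)-(z-h)\mathbf u$, which preserves horizontal areas. After the shear, wafer position appears only as an extra slant of the walls, equal for equally oriented walls. If the physical wall displacements are at most $\delta_{\max}$, each sheared wall lies within $w$ of its drawn position for any

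$$w\ge\delta_{\max}+H\max(|X|,|Y|)/Z. \tag{5}$$

Write the left walls of $O_4$ and $O_2$ as $x=f_x(z)$ and $x=a+f_x(z)$. Write the lower walls of $O_4$ and $O_3$ as $y=f_y(z)$ and $y=b+f_y(z)$. Define

$$\xi=x-p(z-h)-e_x,\qquad \eta=y-p(z-h)-e_y,\qquad e_{x,y}=\max_{h\le z\le h+H}\,[f_{x,y}(z)-p(z-h)]. \tag{6}$$

Steps 2 and 4 have the same $x$ slope, so $\xi$ is constant along their rays. The top electrode therefore begins at $\xi=0$ and the first spacer at $\xi=a$. Likewise, the top electrode begins at $\eta=0$ and the second spacer at $\eta=b$.

Films deposited on the mask do not move these boundaries, because neither $\xi$ nor $\eta$ increases along any of the four growth directions. Process variations thus translate the junction without changing its size.

It remains to ensure that the spacers cover the rest of the overlap and that the other twelve window images create no second contact. Let $\tau\ge t_1+t_2+t_3$, and put

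$$G=2ph,\qquad G'=2p(h-\tau),\qquad \Lambda=G-k+2w,\qquad M=w+p(H+2\tau).$$

The required margins are

$$\max(a,b)<G'-k-2w, \tag{7a}$$

$$\beta>2w,\qquad k-\beta>2p\tau+4w, \tag{7b}$$

$$\Lambda-\min(a,b)+M+w<W<G'-2w, \tag{7c}$$

$$L>G+2p\tau+M+w,\qquad \tau<t_4<h-\tau. \tag{7d}$$

**Main result.** *Under assumptions 1–4 and conditions (7), the two terminals meet only on the flat rectangle $0<\xi<a$, $0<\eta<b$ of the top face of the bottom electrode. No sidewall takes part in tunnelling. At every such site*

$$A=ab. \tag{8}$$

*Hence $CV_A=0$ for any joint distribution of position, tilt, source distance, thicknesses, edge bias and wall profile that respects (7).*

The proof is given in the Method section.

**Process window**

Table 3 gives three designs with $p=0.7$, which corresponds to 44.7° incidence at the wafer centre. All have $W=500$ nm and $L=1500$ nm. The nominal resist stack is the 500/100 nm bilayer of [9]. We allow $h=480$–$520$ nm, $H\le110$ nm and wall displacements up to ±6 nm. Each inequality is evaluated at its least favourable $h$. Condition (7d) requires at most $L>1033$ nm and is met by any $t_4$ between 65 and 400 nm.

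**Table 3.** Designs for which (8) holds over the entire wafer. Lengths are in nm unless stated otherwise.

| Wafer diameter | 100 mm | 100 mm | 300 mm |
|---|---|---|---|
| $Z$ | 450 mm | 450 mm | 700 mm |
| $a=b$ | 160 | 300 | 160 |
| $A$, μm² | 0.0256 | 0.090 | 0.0256 |
| $\tau$; $w$ | 50; 20 | 50; 20 | 60; 30 |
| $\beta$; $k$ | 200; 390 | 100; 255 | 150; 360 |
| (7a) | 160 < 172 | 300 < 307 | 160 < 168 |
| (7b), second inequality | 190 > 150 | 155 > 150 | 210 > 204 |
| (7c) | 405 < 500 < 562 | 400 < 500 < 562 | 489 < 500 < 528 |

For comparison, (2) shows that a bias of ±6 nm changes the area of any conventional 0.0256 μm² junction by more than 12% in each direction.

**Finite source and residual errors**

The cancellation of edge positions also holds for a small finite source that is mirror-symmetric about the tilt plane, such as a round spot. In the wafer frame, the sources of steps 2 and 4 are then mirror images under $y\to-y$. At every site they have the same largest $x$ slope, which exceeds all $x$ slopes of steps 1 and 3.

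Use this largest slope in place of $p$ in the definitions of $\xi$ and $e_x$. Growth toward any source point still cannot increase $\xi$. A point sees part of the source past the left wall of $O_4$ exactly when $\xi>0$, and past that of $O_2$ exactly when $\xi>a$. The outer limits of the two penumbrae are therefore exactly $a$ apart, and the same holds for $b$. The corner of the top electrode is rounded on the scale of the penumbra.

The electrical edges may instead lie at fixed, possibly unequal, fractions of the full flux. Consider bare vertical walls and source weights that do not depend on the site. Each edge then corresponds to a fixed quantile of the slopes $(c_q-X)/Z_q$, where $c_q$ and $Z_q$ are the $x$ coordinate and height of source point $q$.

Moving from the centre to $X$ changes each slope by $-X/Z$, with an error of at most $\kappa|X|$, where $\kappa=\max_q|Z_q^{-1}-Z^{-1}|$. Every quantile changes in the same way. Apart from a constant offset, the junction side therefore varies by

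$$|\Delta a|\le2h\kappa|X|. \tag{9}$$

For a source of radius 5 mm at 45° tilt and $Z=450$ mm, this is at most 0.62 nm at the edge of a 70×70 mm² area.

Other errors enter through differences between paired walls or paired steps. For vertical walls and $t_1\ll h$, a left wall drawn at $x_0$ casts its shadow at $x_0-\delta-hm_x$. To first order,

$$\frac{\Delta A}{A}=\frac{\Delta a}{a}+\frac{\Delta b}{b},\qquad \Delta a=(\delta_4-\delta_2)+h\,(m_{4x}-m_{2x})+m_{4x}(h_4-h_2), \tag{10}$$

where $\delta_j$ and $h_j$ are the local values at the wall of $O_j$. The expression for $\Delta b$ uses step 3 and the $y$ slopes. For the first design in Table 3, (10) has the following consequences.

- A common azimuth error $\varphi$ gives $\Delta a=-\Delta b=-G\varphi$, which cancels to first order for a square junction.
- An azimuth error in one spacer step gives $hp\varphi$, or 0.6 nm per 0.1°. A source displacement along $x$ between steps 2 and 4 gives 1.1 nm per mm. Both shift the wafer mean and do not depend on the site.
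- A source height change $\Delta Z$ between steps has a site-dependent part $h|X|\Delta Z/Z^2$, or 0.09 nm per mm at $X=35$ mm.
- A local wafer tilt $\omega$ about the $x$ axis changes $m_x$ by $\omega m_xm_y$ in magnitude. This gives about $2p^2h\omega$, or 0.5 nm per mrad.
- Edge roughness, placement errors and unequal proximity exposure contribute to $\delta_4-\delta_2$ and are not cancelled. The same is true of any non-ballistic sideways growth on the mask during the spacer steps.

## DISCUSSION

Mask correction makes the junction area uniform at the process parameters for which it was calculated. Equation (3) shows that no refinement of it can remove unpredicted edge bias. Differential shadow evaporation gives a constant area over a finite range of all the model parameters, with one layout for the entire wafer. It cancels the position term treated in [9], the film and resist thickness terms identified in [10], and the common edge bias that every overlap or window junction retains.

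This is an improvement within the geometric model, and it does not establish a measured spread below those in Table 1. The practical gain depends on how much of the linewidth variation is shared by walls about 0.7 μm apart. Edge roughness and barrier nonuniformity remain, so oxidation optimization such as that of [9] is still needed.

The process also has costs. It needs two extra evaporations, a pinhole-free spacer, and an undercut of about 0.5 μm, compared with 0.2 μm in [8]. The bandage must reach the first Al film where it is uncovered, or after milling.

The main cost is dielectric loss. In the first design, about 0.07 μm² of spacer lies between the electrodes. Take a 10 nm spacer and the values used in [11]: permittivity 3.8, loss tangent 0.005 and qubit capacitance 80 fF. A parallel-plate estimate gives 0.24 fF and a quality factor limit near $7\times10^4$. This may be acceptable for parametric amplifiers, but high-coherence qubits would require spacer removal. Vapour HF removal has been demonstrated for a 200 nm oxide scaffold [11] and remains to be tested for this thinner geometry.

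A direct test would be an exposure dose sweep with conventional and differential junctions side by side. Equation (2) predicts a monotonic resistance change for the former, and (8) predicts a plateau for the latter.

## METHOD

We prove the main result in sheared coordinates, ignoring boundary lines of zero area. Rays are traced upward, toward the source. From (6), $|e_x|,|e_y|\le w$. The *bottom electrode* is film 1 deposited through $O_1$, and the *top electrode* is film 4 deposited through $O_4$. Every point of film $j$ below the mask lies on a step-$j$ ray that passes the mask. Before step 4, no film on the substrate rises above $z=\tau$.

**Passage through the coated mask.** Call the two walls of $O_j$ that face the source in step $j$ its inner walls, and the other two its outer walls. Every resist point lies behind at least one of these four walls. Every coating point is a resist point displaced by $\sum_{i<j}\theta_i(p\,\mathbf s_i,1)$, with $0\le\theta_i\le t_i$.

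The resist behind the left wall of $O_4$ lies in $\xi\le0$ and reaches $\xi=0$. No displacement increases $\xi$, so its coating also lies in $\xi\le0$. A step-4 ray thus clears this wall exactly when $\xi>0$. The same argument applies to every inner wall, after reflecting or exchanging the axes. In particular, an inner wall is cleared by any ray crossing $z=h$ more than $w$ inside its drawn position.

A coated outer wall extends at most $w+p\tau$ into the drawn window and lies below $z=h+H+\tau$. Between $z=h$ and that height, a ray advances by $p(H+\tau)$. It therefore clears the wall if it crosses $z=h$ more than $M$ inside the drawn position.

**Films near the junction.** Consider a point $(\xi,\eta,z)$ with $0\le z\le\tau$, and put $g=2p(h-z)$, so that $G'\le g\le G$. Its four rays cross $z=h$ at

$$\begin{aligned}
P_1&=(\xi+e_x-g,\ \eta+e_y-g), & P_2&=(\xi+e_x,\ \eta+e_y-g),\\
P_3&=(\xi+e_x-g,\ \eta+e_y), & P_4&=(\xi+e_x,\ \eta+e_y).
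\end{aligned} \tag{11}$$

On the bottom electrode, both coordinates of $P_1$ are at most $-k+w$, so $\xi,\eta\le\Lambda$. On the top electrode, $\xi,\eta\ge0$. Any contact between them therefore has $0\le\xi,\eta\le\Lambda$. Until they reach $z=\tau$, all rays from such a point stay in the box

$$K=\{-2p\tau\le\xi,\eta\le\Lambda,\quad 0\le z\le\tau\}.$$

For points of $K$, conditions (7b–d) give

$$-k+w<\xi+e_x<\min(a+W,L)-M,\qquad -L+M<\xi+e_x-g<-\beta-w. \tag{12}$$

The last inequality uses $\Lambda+w-G'=2p\tau-k+3w<-\beta-w$. The same bounds hold for $\eta+e_y$, with $b$ in place of $a$. They are strict, so they also hold in a neighbourhood of $K$.

Comparing (11) and (12) with Table 2, $P_1$ can lie only in $O_1$, $P_2$ only in $O_2$, and $P_3$ only in $O_3$. Each ray clears the outer walls of its own window, and rays 2 and 3 clear the inner walls drawn at $-\beta$. Within $K$ we conclude that:

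(i) the only part of film 1 is the bottom electrode;

(ii) a step-2 ray passes the mask exactly when $\xi>a$;

(iii) a step-3 ray passes the mask exactly when $\eta>b$;

(iv) a step-4 ray passes through $O_4$ exactly when $\xi>0$ and $\eta>0$.

**Tunnel area.** Within $K$, the bottom electrode is the corner of a convex prism. It has a top face at $z=t_1$ and two sidewalls parallel to the step-1 rays, facing $+x$ and $+y$.

If $\xi\le a$, then (7a) gives $\xi+e_x-g\le a+w-G'<-k-w$. The $+x$ sidewall therefore lies entirely in $\xi>a$. Similarly, the $+y$ sidewall lies in $\eta>b$. It follows that the rectangle $0<\xi<a$, $0<\eta<b$, $z=t_1$ belongs to the top face. By (ii) and (iii), there is no spacer on this rectangle or on the step-4 rays above it. By (iv), the top electrode covers it. On a horizontal plane, $(\xi,\eta)$ differ from the physical coordinates by a translation, so its area is $ab$.

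The rest of the electrode surface with $\xi,\eta>0$ has three parts.

1. *The top face with $\xi>a$, and the $+x$ sidewall.* A step-2 ray leaves the prism at once and cannot return to it. By (i) and (ii) it is unobstructed, so film 2 covers this part.
2. *The top face and the $+y$ sidewall with $\xi<a$, $\eta>b$.* A step-3 ray leaves the prism at once. Since $\xi$ decreases along it, it misses film 2. By (iii), film 3 covers this part.
3. *The $+y$ sidewall with $\xi>a$.* This wall is parallel to the step-2 rays. On the outer side of its plane, film 2 is a flat layer on the substrate and covers the wall up to height $t_2$. From any higher point of the wall, the step-3 ray passes above that layer, so film 3 covers the remainder.

The two electrodes thus meet only on the rectangle. The top electrode is connected, because it consists of parallel segments of vertical extent $t_4$ starting at heights between $0$ and $\tau$. All these segments span $\tau<z<t_4$, and by (7d) none reaches the mask.

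**Stray images.** Assign to the first terminal the bottom electrode and the film-4 images of $O_1,O_2,O_3$. Assign to the second terminal the top electrode and the film-1 images of $O_2,O_3,O_4$. This accounts for all eight metal images.

The windows are separated by (7b), so different images from the same step do not touch. The only case left is a point shared by a film-4 image of $O_1$, $O_2$ or $O_3$ and a film-1 image of $O_2$, $O_3$ or $O_4$. Such a point has $z\le t_1$, so $P_4=P_1+(g,g)$ with $g\ge G'$.

If $P_1\in O_2$, the $x$ coordinate of $P_4$ is at least $a-w+G'$. By (7c) this exceeds $a+W+w$, which places $P_4$ outside $O_1$, $O_2$ and $O_3$. The case $P_1\in O_3$ is symmetric. If $P_1\in O_4$, both coordinates of $P_4$ are positive, whereas every point of $O_1$, $O_2$ and $O_3$ has a negative coordinate. No shared point exists, and (8) follows. ∎

**Data availability**

No experimental or simulated data were generated. All numerical values follow from the stated formulas or are quoted from the cited papers.
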